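\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{The convergence rate of approximate Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa(n)$ be the least condition number of an $n\times n$ matrix with entries $\pm1$.
Alexeev, Jasper and Mixon showed that $\kappa(n)\leq1+n^{-\alpha}$ for each $\alpha<17/92$ and all large $n$, and recent work on Hadamard orders extends this to $\alpha<1/4$.
We prove the bound for each $\alpha<19/40$.
We reach each $\alpha<1/2$ for almost all $n$ unconditionally, and for all large $n$ under the Riemann hypothesis.
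The exponent $1/2$ cannot be improved, since $\kappa(n)\geq1+(\sqrt2-o(1))/\sqrt n$ whenever $4\nmid n$.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 15B34; Secondary 05B20, 15A12, 11N05.

\section{Introduction}

A \textit{sign matrix} has all of its entries in $\{\pm1\}$, and a square sign matrix is \textit{Hadamard} if its rows are orthogonal.
Beyond order $2$, this forces the order to be divisible by $4$.
To measure how close one can come in other orders, put
\[
\kappa(A):=\frac{\sigma_{\max}(A)}{\sigma_{\min}(A)},
\qquad
\kappa(n):=\min_{A\in\{\pm1\}^{n\times n}}\kappa(A).
\]
Dong and Rudelson~\cite{DR} proved that $\kappa(n)$ is bounded, and Steinerberger~\cite{St} gave a circulant construction.
Alexeev, Jasper and Mixon~\cite{AJM} then proved that $\kappa(n)-1\leq n^{-17/92+o(1)}$, and that $\kappa(n)-1\gg(\log n)/n$ when $4\nmid n$.

Their upper bound comes from shrinking a nearby Hadamard matrix to a flat orthogonal matrix and rounding at random.
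Kolpakov~\cite{Ko} has since shown that the gaps between Hadamard orders are $n^{o(1)}$, and with this input, their argument gives $\kappa(n)-1\leq n^{-1/4+o(1)}$; see Lemma~3.6 in~\cite{Lu} for a sharpened symmetric version.
This is the best previous bound we know.
Even the Hadamard conjecture would not carry that argument past the exponent $1/4$.
Two questions remain, the second of which is posed in~\cite{AJM}:
\begin{itemize}
\item[1.] Can the exponent $1/4$ be beaten in every large order?
\item[2.] What is the best exponent?
\end{itemize}
We answer the first question affirmatively, with any exponent below $19/40$.
For the second, we show that
\[
\kappa(n)=1+n^{-1/2+o(1)}
\]
for almost all $n\not\equiv0\bmod4$, and for all such $n$ under the Riemann hypothesis.

Section~\ref{sec.upper} contains the construction, Section~\ref{sec.lower} gives the matching lower bound, and Section~\ref{sec.discussion} records what is left open.

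\section{Upper bound}
\label{sec.upper}

Our construction has two stages,
\[
\boxed{\begin{array}{c}\text{Paley}\\\text{matrices}\end{array}}
\xrightarrow{\text{ perturbation }}
\boxed{\begin{array}{c}\text{sparse matrices with}\\\text{prescribed kernels}\end{array}}
\xrightarrow[\text{bordering}]{\text{ weaving, }}
\boxed{\begin{array}{c}\text{approximate}\\\text{Hadamard matrices}\end{array}}
\]
and it delivers the following.

\begin{theorem}
\label{thm.main}
The bound $\kappa(n)\leq1+n^{-\alpha}$ holds
\begin{itemize}
\item[(a)] for all sufficiently large $n$, if $\alpha<19/40$;
\item[(b)] for all $n$ outside a set of density zero, if $\alpha<1/2$;
\item[(c)] for all sufficiently large $n$, if $\alpha<1/2$ and the Riemann hypothesis holds.
\end{itemize}
\end{theorem}

Here is the idea.
For an odd prime $p$ with quadratic character $\chi$, Paley's matrix~\cite{Pa} $Q=(\chi(a'-a))_{a,a'\in\F_p}$ satisfies $Q^\top Q=pI-\one\one^\top$.
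A kernel spanned by orthogonal sign vectors can be repaired by appending those vectors as a border.
(Young~\cite{Yo} uses a related repair for partial Hadamard matrices.)
To reach a given order, we take many Paley matrices, keep a prescribed part of their joint kernel, and fill in the rest.
The filling $E$ has about $\sqrt n$ entries per row, and it carries noise of norm about $n^{1/4}$.
We arrange that $Q^\top E+E^\top Q=0$ exactly, so this noise reaches the Gram matrix only after being squared.

The only arithmetic input is a supply of primes in short intervals:

\begin{theorem}
\label{thm.primes}
There is an absolute constant $C$ with the following property.
Fix an integer $k\geq C$, let $n$ be sufficiently large, and let $M$ be the least power of $4$ with $M^{2k}\geq n$.
There is a positive integer $w\leq M^{17}$, depending only on $M$, such that if $x:=n/w$ and $\sqrt x\leq\Delta\leq x^{2/3}$, and if each of the six intervals
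\[
(x+i\Delta,\,x+(i+1)\Delta],\qquad -3\leq i\leq2,
\]
contains at least $\Delta/\log^2x$ primes, then $\kappa(n)\leq1+M^C\Delta/n$.
\end{theorem}

We first deduce Theorem~\ref{thm.main}.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $M<4n^{1/2k}$ and $k$ is arbitrary, we only need to choose $\Delta$.
For (a), Baker, Harman and Pintz~\cite{BHP} prove that $\pi(y+y^{0.525})-\pi(y)\gg y^{0.525}/\log y$ for large $y$, so we may take $\Delta=2x^{0.525}$.
For (c), the Riemann hypothesis gives $\pi(y)=\operatorname{li}(y)+O(\sqrt y\log y)$, so we may take $\Delta=\sqrt x\log^3x$.

For (b), note that $w$ is constant for $n\in(2^j,2^{j+1}]$.
Put $X=2^j/w$ and $\Delta=\sqrt{2X}$.
By a theorem of Selberg~\cite{Se} (see the introduction of~\cite{Kou}), we have $\sum_{y<p\leq y+\Delta}\log p\geq\Delta/2$ for all $y\in[X/2,4X]$ outside a set of measure $o(X)$.
If the $i$th interval has too few primes for some $n$, then every $y\in[x+i\Delta,x+i\Delta+1/w)$ is exceptional.
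Hence only $o(wX)=o(2^j)$ values of $n$ fail.
\end{proof}

The rest of this section proves Theorem~\ref{thm.primes}, and we assume its hypotheses throughout.
We write $O^*(Y)$ for a number or matrix whose absolute value or operator norm is at most $M^{C'}Y$ for some absolute constant $C'$, once $n$ is large in terms of $k$.
Since $k$ is large, $O^*(1)$ is below any absolute positive power of $n$ that we need.
We put $e(\theta):=e^{2\pi i\theta}$.

Our parameters are as follows.
Let $d$ be $M^3$ times the least power of $12$ that is at least $M^3$.
Let $q_1$ and $q_2$ be the least odd powers of $3$ and $7$ that exceed $\log^5M$, and put $c:=q_1(q_1+1)q_2(q_2+1)$.
Let $r$ be the least power of $2$ with $2^r>c^3$, and let $\Theta$ be a smallest $\F_2$-vector space with at least $c^2$ elements.
Finally, put
\begin{gather*}
G:=M^2,\qquad D:=d^2,\qquad K:=GD,\\
\Gamma:=(\F_2\times\Theta\times\Theta)^{r^3},\qquad L:=|\Gamma|,\qquad N:=LcG,\qquad w:=N^2D=NLcK.
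\end{gather*}
Then $r=O(\log\log M)$ and $c,L\leq M^{o(1)}$, and so $w\leq M^{17}$.
Note also that $\sqrt n=O^*(\Delta)$.

\subsection{Circulants with holes}

We start with a matrix version of Golay's complementary sequences~\cite{Go}.
Call a finite set $\Omega=-\Omega$ of real numbers \textit{$m$-Golay} if there are real $m\times m$ matrices $F_t=F_{-t}^\top$ for $t\in\Omega$, and $U,V\in O(m)$, such that
\[
F(\theta):=\sum_{t\in\Omega}F_te(t\theta)
\quad\text{satisfies}\quad
F(\theta)^2=|\Omega|I\quad\text{for all }\theta\in\R,
\]
and such that $UV$ and every $UF_tV$ have entries $\pm m^{-1/2}$.
The sets $\emptyset$ and $\{0\}$ are $1$-Golay.

We use the following fact~\cite{WB}: if $h$ is a Hadamard order and $m=h^2$, then
\begin{equation}
\label{eq.mub}
\text{there exist $U,V\in O(m)$ such that $U$, $V$ and $UV$ have entries $\pm m^{-1/2}$.}
\end{equation}
Indeed, partition $\Z_h^2$ into rows, into columns, and into diagonals, and place a normalized Hadamard basis on each part.
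This gives three orthonormal bases $B_1,B_2,B_3$, and we take $U=B_1^\top B_2$ and $V=B_2^\top B_3$.

Part (c) of the next lemma is the anticommutation device behind Craigen's work~\cite{Cr1}, and the greedy argument in part (d) appears in~\cite{Yo}, which refers to~\cite{Ma}.
A sum of sets is \textit{direct} if each element has only one representation.

\begin{lemma}
\label{lem.golay}
Suppose $\Omega$ is $m$-Golay and $\Omega'$ is $m'$-Golay.
\begin{itemize}
\item[(a)] If $s$ is the square of a Hadamard order, then a direct sum of symmetric $s$-element sets is $2s$-Golay.
\item[(b)] If the sum $\Omega+\Omega'$ is direct, then it is $mm'$-Golay.
\item[(c)] If $\Omega$ and $\Omega'$ are disjoint, then $\Omega\cup\Omega'$ is $2mm'$-Golay.
\item[(d)] If $I$ consists of an even number, at most $n$, of consecutive positive integers or half-integers, then $I\cup-I$ is $s$-Golay for some $s=2^i12^j\leq n^{o(1)}$.
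\end{itemize}
\end{lemma}

\begin{proof}
Put $H_2=2^{-1/2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$.
For (a), let the summands be $A_1,\ldots,A_j$, put $\Phi_i=\operatorname{diag}(e(t\theta):t\in A_i)$, and let $H$ be a Hadamard matrix of order $s$.
Then $\Phi=\sqrt s\,\Phi_1H\Phi_2\cdots H\Phi_j$ satisfies $\Phi\Phi^*=s^jI$, and each of its coefficients is $\pm\sqrt s$ times a matrix unit.
Take $\left[\begin{smallmatrix}0&\Phi\\\Phi^*&0\end{smallmatrix}\right]$, with the orthogonal matrices $H_2\otimes U$ and $I\otimes V$ from \eqref{eq.mub}.

For (b), take tensor products.
For (c), take
\begin{equation}
\label{eq.sum}
\left[\begin{array}{cc}I\otimes F'&F\otimes I\\F\otimes I&-I\otimes F'\end{array}\right],
\end{equation}
with the orthogonal matrices $H_2\otimes U\otimes U'$ and $I\otimes V\otimes V'$.

For (d), since $\log4/\log144$ is irrational, the ratios of consecutive numbers of the form $4^i144^j$ tend to $1$.
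The greedy algorithm therefore cuts $I$ into $o(\log n)$ intervals $I'$ with lengths of the form $2\ell$, where $\ell=4^i144^j$.
If $I'$ has midpoint $y$, then $I'\cup-I'$ is the direct sum of $\{\pm y\pm\ell/2\}$, of $i$ symmetric $4$-term progressions, and of $j$ symmetric $144$-term progressions.
By (a) and (b), it is $(8\cdot288)$-Golay or $8$-Golay.
Now apply (c).
\end{proof}

A \textit{circulant of width $s$ on} $\Omega\subseteq\Z_\ell$ is a block matrix whose $(a,a')$ block depends only on $a'-a\in\Z_\ell$, is an $s\times s$ sign matrix when $a'-a\in\Omega$, and is zero otherwise.
Suppose $\Omega$ is $m$-Golay with $m=2^i12^j\leq M^3$, and let $s\in\{d,K\}$.
Then $s/m$ is a Hadamard order, and we may tensor the sign matrices $\sqrt m\,UF_tV$ with a Hadamard matrix of that order.
Hence any translate of $\Omega$ that consists of distinct integers modulo $\ell$ carries a circulant of width $s$ whose squared singular values all equal $s|\Omega|$.

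The next lemma makes room for the perturbation.

\begin{lemma}[holes]
\label{lem.holes}
For odd $p\in[n/M^{18},n]$, there is a partition of $\Z_p$ into sets $\Omega_1,\ldots,\Omega_G$ and $T_1,\ldots,T_r$ with the following properties.
\begin{itemize}
\item[(a)] Each $\Omega_i$ and each $\Omega_i\cup T_j$ carries a circulant of width $K$ with squared singular values $pD+O^*(\sqrt n)$.
\item[(b)] Each $T_j$ has size $O^*(\sqrt n)$, and it has a subset $T_j'$ of size at least $M^{14}\sqrt n$ such that $\sum_{t\in T_j'}e(\xi t/p)=O^*(n^{1/4})$ for all $\xi\not\equiv0\bmod p$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\Z_p$ with the integers in $(-p/2,p/2)$.
Put $J=k+15$, so that $M^{15}\sqrt n\leq M^J=O^*(\sqrt n)$.
Let $g$ be the largest odd integer for which $\ell:=4Jg$ satisfies $\ell M^J<p$.
Consider the $M^J$ consecutive half-integers $z=\sum_{i<J}z_iM^i$ with digits $z_i\in\{\pm\frac12,\ldots,\pm\frac{M-1}2\}$.
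Let $\phi_0,\ldots,\phi_{J-1}$ be odd functions of a digit, whose values at the positive digits are independent uniform integers in $(-g/2,g/2)$.
Put $\phi(z)=\sum_i\phi_i(z_i)$ and $t(z)=z\ell+\phi(z)$, and define
\[
T':=\{z\ell+y:-\ell/2\leq y<\ell/2,\ y\equiv\phi(z)\bmod g\},
\qquad
T'':=\{t(z)+ig:|i|\leq5J/2\}.
\]
Then $T'\subseteq T''$ and $|T'|=4JM^J$.

For $\theta=\xi/p$ with $\xi\not\equiv0$, we have
\[
\sum_{t\in T'}e(\theta t)
=\frac1g\sum_{h\bmod g}\bigg(\sum_{-\ell/2\leq y<\ell/2}e\big((\theta+h/g)y\big)\bigg)\bigg(\sum_ze\big(\theta z\ell-h\phi(z)/g\big)\bigg).
\]
The term $h=0$ is $1/g$ times a sum over all but $p-\ell M^J\leq8JM^J$ residues modulo $p$, so it is $O^*(1)$.
For $h\neq0$, the sum over $z$ is a product of $J$ sums, each consisting of $M/2$ independent bounded terms of mean zero.
By Hoeffding's inequality, we may fix $\phi$ so that all of these factors are at most $\sqrt M\log n$ in size, for all $h$ and $\xi$.
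The geometric sums over $y$ have average size $O(J+\log n)$.
Hence $\sum_{t\in T'}e(\theta t)=O^*(n^{1/4})$.

Next, we decompose the complement of $T''$.
Let $S_j$ be the direct sum over $i>j$ of the symmetric $M$-element sets $\{z_iM^i\ell+\phi_i(z_i)\}$.
Given consecutive $z$ and $z+1$, let $j$ be the least index for which $z_j$ is not maximal.
Then $t(z)$ and $t(z+1)$ have the same component in $S_j$, and their remaining parts depend only on $(j,z_j)$.
Since $t(z+1)-t(z)>3Jg$, the points of $T''$ between them come only from these two.
So the integers between $\min t$ and $\max t$ that avoid $T''$ form a disjoint union of direct sums $S_j+\Sigma_j$, where each $\Sigma_j$ is a union of at most $6JM$ intervals.
The reflection $z\mapsto-z$ shows that $\Sigma_j$ is symmetric.
Thus, apart from $O^*(\sqrt n)$ points, $\Z_p$ is a disjoint union of $G$ pieces $S_j+(I\cup-I)$, where $I$ is a possibly empty interval of positive integers.

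We equalize the pieces by Walker's alias method~\cite{Wa}.
Treating the intervals as continuous, repeatedly top up the smallest remaining piece to the average size using an end of the largest piece, and set the result aside.
This gives $G$ sets of equal size, each made of two pieces.
Shrinking each interval to an even number of integers loses $O^*(\sqrt n)$ points and gives $\Omega_1,\ldots,\Omega_G$, with $|\Omega_i|=p/G+O^*(\sqrt n)$.
By Lemma~\ref{lem.golay}, each $\Omega_i$ is $m$-Golay with $m\leq M^2n^{o(1)}\leq M^3/2$.

The remaining set is symmetric, contains $T'$, and has size $O^*(\sqrt n)$.
Assign each of its pairs $\{\pm t\}$ to one of $T_1,\ldots,T_r$ at random, and put $T_j'=T'\cap T_j$.
Then Hoeffding's inequality gives (b).
It also gives an even sign function $f$ on $T_j$ with $\sum_tf(t)e(\xi t/p)=O^*(n^{1/4})$ for all $\xi$.
Using this real scalar sum as $F'$ in \eqref{eq.sum} gives the circulant on $\Omega_i\cup T_j$.
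\end{proof}

\subsection{Weaving}

We assemble our matrix by a form of Craigen's weaving~\cite{Cr2}.
Fix a finite set of \textit{labels}.
A \textit{component} is a square $\{0,\pm1\}$ matrix in which each row and each column has a label.
A nonzero entry \textit{covers} the pair formed by its row label and column label.

Suppose a family of components covers no pair twice, and each label occurs on exactly $N$ rows and $N$ columns.
For each label, assign the columns of some Hadamard matrix of order $N$ to the $N$ rows with that label, and do the same for the columns.
Let $A_0$ be the block matrix, indexed by pairs of labels, in which an entry $\pm1$ with assigned vectors $h$ and $h'$ contributes the block $\pm hh'^\top$.
Then $A_0$ has a sign block at each covered pair and a zero block elsewhere, and
\begin{equation}
\label{eq.weave}
A_0=\mathcal H\Big(\bigoplus W\Big)\mathcal H'^\top,
\end{equation}
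where $W$ runs over the components, and $\mathcal H/\sqrt N$ and $\mathcal H'/\sqrt N$ are orthogonal.

The following lemma supplies most of our components.

\begin{lemma}[cutting out a square]
\label{lem.cut}
Let $p=x+O(\Delta)$ be an integer, let $v=cGpD+O^*(\Delta)$ be a multiple of $d$, and let $0\leq u<cG/2$ be an integer.
Given $R,R'\subseteq[v]$ of size $upD$, there are components with labels in $[v]$ and squared singular values $pD+O^*(\Delta)$ such that
\begin{itemize}
\item[(a)] no pair is covered twice, no pair in $R\times R'$ is covered, and all but $O^*(1)$ of the other pairs in each row and column are covered;
\item[(b)] each label occurs on $cG-u$ rows if it lies in $R$, and on $cG$ rows otherwise; the same holds for columns and $R'$.
\end{itemize}
\end{lemma}

\begin{proof}
Group the row labels and the column labels into blocks of size $d$, so that $[v]^2$ becomes $\Z_\ell^2$ with $\ell=v/d$, and $R\times R'$ becomes $[0,m)^2$ with $m=upd$.
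Cut $[0,m)$ into $u$ intervals of length $pd$, and cut $[m,\ell-m)$ into $cG-2u$ intervals of length $pd+O^*(\Delta)$.
Remove at most three points from each to make its length a multiple of $4$.
By Lemma~\ref{lem.golay}(d), each then carries a circulant of width $d$ with the required singular values.

For the intervals in $[m,\ell-m)$, take this circulant over $\Z_\ell$.
For the intervals in $[0,m)$, take it over $\Z_{2\ell-m}$.
In the latter case, label block row $\omega\in[0,2\ell-m)$ by $\omega$ if $\omega<\ell$, and by $\omega-\ell+m$ otherwise.
Label block column $\omega\in[m,2\ell)$ by $\omega\bmod\ell$.
Fix $j\in[0,m)$, and let $\omega$ run through $[m-j,2\ell-j)$.
The blocks $(\omega,\omega+j)$ first cover $(y,y+j)$ for $m-j\leq y<\ell$, and then cover $(y,y+j-m)$ for $m\leq y<\ell+m-j$.
These are exactly the pairs on the diagonals $j$ and $j-m$ of $\Z_\ell^2$ that lie outside $[0,m)^2$.
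Such a component uses each label once if it lies in the removed square's rows or columns, and twice otherwise, which gives (b).
\end{proof}

\subsection{Threads}

Let $v$ be the multiple of $d$ for which $b:=n-NLv$ lies in $[(q_1q_2)^2,(q_1q_2)^2+NLd)$.
Then $b\leq D$, and $b=b_{q_1}q_1^2+b_{q_2}q_2^2$ for some nonnegative integers $b_{q_1}$ and $b_{q_2}$.
We will weave with the label set $\Gamma\times[v]$ and then add $b$ rows and columns.
We call each $\{\gamma\}\times[v]$ a \textit{sheet}.
Put $v_0=\lfloor v/K\rfloor$, and identify all but fewer than $K$ elements of $[v]$ with $[v_0]\times[K]$.
We call the elements of $[v_0]$ \textit{sites} and the elements of $[K]$ \textit{channels}.
Note that $|v_0/c-x|\leq1$.

The Paley matrices will live on sets of sites of prime size, so we need primes with a prescribed sum.

\begin{lemma}
\label{lem.sum}
If $|y-x|\leq\Delta$ and $s\geq\log^4x$, then there are $s$ primes within $3\Delta$ of $x$, not necessarily distinct, whose sum lies in $[sy-8\log^2x,\,sy]$.
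\end{lemma}

\begin{proof}
Put $\lambda=\log^2x$.
For each power of two $u\in[4\lambda,\Delta]$, the pigeonhole principle gives two primes in $(x,x+\Delta]$ whose difference lies in $[u/2\lambda,u]$.
Reserve $\lceil40\lambda\rceil$ copies of each such pair, which makes $O(\log^3x)$ pairs in all.
The differences at scale $u$ add up to at least $20u$, so the subset sums of all the differences have gaps at most $8\lambda$ in $[0,10\Delta]$.

Start with the smaller prime of each pair, and track the deficit $\sum(y-p)$, which is initially $O(\Delta\log^3x)$.
Choose the other primes one at a time, from $(x+2\Delta,x+3\Delta]$ if the deficit is at least $5\Delta$, and from $(x-3\Delta,x-2\Delta]$ otherwise.
Each step moves the deficit in the direction of $5\Delta$ by between $\Delta$ and $4\Delta$, so it ends in $[\Delta,9\Delta]$.
Switching suitable pairs to their larger primes brings it into $[0,8\lambda]$.
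\end{proof}

A \textit{thread} of length $p$ is a set of $p$ sites together with a bijection to $\F_p$, which gives each of these sites a \textit{phase}.
The next lemma rests on the Hadamard matrices of Scarpis~\cite{Sc}.

\begin{lemma}
\label{lem.threads}
For each $q\in\{q_1,q_2\}$, there is a family of at most $c^2/2$ threads $i$, with repetition allowed, and with weights $\rho_i\in[-1,1]^{q^2}$.
It is divided into $q+2$ \textup{types} so that the following hold.
\begin{itemize}
\item[(a)] The threads of one type have a common prime length $p=x+O(\Delta)$, and they agree on the phases of shared sites. Each phase occurs on at least $r+2$ of their sites.
\item[(b)] For each type, $\sum_i\rho_i\rho_i^\top=c\Pi$ for an orthogonal projection $\Pi$, and these projections sum to $I$.
\item[(c)] One \textup{main} type has $c$ threads of equal weight, including two \textup{special} threads that meet no other thread of that type. For every other type, $\Pi$ has rank $q-1$.
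\item[(d)] For all but $O^*(1)$ sites, the threads through the site can be assigned distinct columns $h_i$ of a Hadamard matrix of order $q(q+1)$ so that $\sum_i\rho_ih_i^\top$ is a sign matrix.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi^+$ be the quadratic character of $\F_q$, modified so that $\chi^+(0)=1$.
Since $q\equiv3\bmod4$, its sum is $1$ and its nontrivial autocorrelations are $-1$.
Let $\ell$ run over $q+1$ pairwise nonproportional linear forms on $\F_q^2$, and put $\tau_{\ell,a}(y)=\chi^+(\ell(y)-a)$ for $a\in\F_q$.
Let $\Pi_*$ project onto the constant functions on $\F_q^2$, and let $\Pi_\ell$ project onto the mean-zero functions of $\ell$.
Then $\Pi_*+\sum_\ell\Pi_\ell=I$ and
\[
\frac1q\sum_a\tau_{\ell,a}\tau_{\ell,a}^\top=\Pi_*+(q+1)\Pi_\ell.
\]
Hence the $q(q+1)\times q^2$ matrix with rows $\tau_{\ell,a}^\top$ has orthogonal columns, and they sum to $q\one$.
It extends to a Hadamard matrix $H_*$: append $q$ columns that depend only on $\ell$, given by the nonconstant columns of a normalized Paley Hadamard matrix of order $q+1$.
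Let $h_1=\one,h_2,h_3,\ldots$ be the columns of a normalized copy of $H_*$.
The sign matrix that has each $\tau_{\ell,a}$ as a column $q+1$ times, for a fixed $\ell$, expands as
\begin{equation}
\label{eq.expand}
\frac1q\one h_1^\top+\sum_{s\geq2}\rho_{\ell,s}h_s^\top,
\qquad\text{where}\qquad
\sum_{s\geq2}\rho_{\ell,s}\rho_{\ell,s}^\top=(q+1)\Pi_\ell.
\end{equation}

Choose a prime $p_*\in(x+\Delta,x+2\Delta]$, and put $\beta=\lceil(cp_*-v_0)/(q^2-1)\rceil$.
Apply Lemma~\ref{lem.sum} with $s=q+1$ and $y=(v_0-\beta-q^2)/c$ to get primes $p_\ell$.
We may then partition the sites into sets $I_\ell$ of size $cp_\ell/(q+1)$, a set $B$ of size $\beta$, and a set $B'$ with $q^2\leq|B'|=O^*(1)$.

For type $\ell$, split $I_\ell$ into $c/(q+1)$ threads of length $p_\ell$, and take one copy of each for every $s\geq2$, with weight $\rho_{\ell,s}$.
For the main type, take $c$ threads of length $p_*$ and weight $\one/q$.
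Exactly $q^2$ of them contain $B$, with matching phases, and they are otherwise disjoint.
They cover $cp_*-(q^2-1)\beta\in(v_0-q^2,v_0]$ sites, so we may arrange that all the missed sites lie in $B'$.
Declare two threads that avoid $B$ to be special.

Parts (a)--(c) are now immediate.
Part (d) follows from \eqref{eq.expand} on $I_\ell$.
On $B$, we use the first $q^2$ columns of $H_*$, which give the all-ones matrix.
\end{proof}

\subsection{Prescribing the kernel}

Regard all the threads, for both values of $q$, as distinct elements of $\Theta$.
We use an element of $\F_2\times\Theta\times\Theta$ to also denote the corresponding constant vector in $\Gamma$.
For each type, partition the $r^3$ coordinates of $\Gamma$ into $r$ numbered \textit{classes}, so that any two classes of different types intersect.
Random partitions achieve this, since there are at most $c$ types and $c^2r^2e^{-r}<1$.

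Now fix a type, with thread set $\mathcal I$ and prime $p$.
Call $\ba=(\gamma,i)$ and $\bb=(\gamma',j)$ in $\Gamma\times\mathcal I$ \textit{linked} if $\gamma+\gamma'$ equals $(1,0,0)$ on every coordinate of some class of this type.
The least such class is the \textit{index} of the link.
Put $\epsilon_{ij}=-1$ if $i$ and $j$ are the two special threads, and $\epsilon_{ij}=1$ otherwise.
Let $\mathcal K\subseteq\R^{\mathcal I}$ consist of the vectors $(\langle\rho_i,y\rangle)_{i\in\mathcal I}$ with $y\in\R^{q^2}$.

\begin{lemma}
\label{lem.route}
There is a partial isometry $Z_0$ on $\R^\Gamma\otimes\R^{\mathcal I}$, with kernel and cokernel $\one\otimes\mathcal K$, such that $Z_0(\bb,\ba)=\epsilon_{ij}Z_0(\ba,\bb)$, and $Z_0(\ba,\bb)=0$ unless $\ba$ and $\bb$ are linked.
\end{lemma}

\begin{proof}
Call a matrix $X$ on $\R^{\mathcal I}$ \textit{admissible} if $X_{ji}=\epsilon_{ij}X_{ij}$ for all $i$ and $j$.
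We first find a partial isometry $V$ with kernel and cokernel $\mathcal K$ that is a sum of an odd number, less than $2^r$, of admissible orthogonal matrices.

If the type is not main, then $\mathcal K$ has even dimension, and we let $V$ project onto $\mathcal K^\perp$.
Three summands suffice: use $I+I-I$ on $\mathcal K^\perp$, and split $\mathcal K$ into planes, using in each plane three reflections whose axes are $60^\circ$ apart.

If the type is main, number its threads so that $1$ and $2$ are special.
Put $u=\one/\sqrt c$, and take a unit vector $y=(\eta,-\eta,\eta',-\eta',0,\ldots,0)$ with $2\eta^2=1/c$.
Then $V=I-uu^\top-2yy^\top$ is a symmetric partial isometry with kernel $\mathcal K$, and $V_{12}=0$.
Since $V-I$ has norm $2$ and trace $-3$, it is a sum of at most $c^2$ matrices of the forms
\[
s(E_{ij}+E_{ji})\quad(i\neq j,\ \{i,j\}\neq\{1,2\}),\qquad s(E_{ii}-E_{33}),\qquad s(E_{11}+E_{22}),
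\]
where $|s|\leq2$ and the $E_{ij}$ are matrix units.
Each of these is a sum of two admissible orthogonal matrices.
In the relevant coordinate plane, use two reflections for the first two forms and two rotations for the third, and use $I$ and $-I$ off that plane.

After padding with copies of $I-I$ and adjusting signs, we have admissible orthogonal matrices $O_S$ for nonempty $S\subseteq[r]$ such that $\sum_{S\subseteq[r]}(-1)^{|S|}O_S=0$, where $O_\emptyset:=V$.
The classes give a decomposition $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$.
Let $P_m$ average over $\Gamma_m$, let $\mathcal T$ translate by $(1,0,0)$, and put
\[
Z_0:=\sum_{S\subseteq[r]}\Big(\mathcal T\prod_{m\in S}(I-P_m)\prod_{m\notin S}P_m\Big)\otimes O_S.
\]
The products are complementary projections that commute with $\mathcal T$, and $S=\emptyset$ gives the projection onto the constants.
So $Z_0$ is a partial isometry with the stated kernel and cokernel.
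Its $(\gamma,\gamma')$ block is admissible and depends only on $\gamma+\gamma'$.
If $\gamma+\gamma'+(1,0,0)$ is nonzero in every $\Gamma_m$, then this block equals $L^{-1}\sum_S(-1)^{|S|}O_S=0$.
\end{proof}

We now realize $Z_0$ as a perturbation of Paley matrices.
Fix the partition of $\Z_p$ from Lemma~\ref{lem.holes}.
Let $\bar\gamma\in\F_2^{r^3}$ be the vector of $\F_2$-components of $\gamma$, and order $\F_2^{r^3}$ linearly.
If $\ba$ and $\bb$ are linked, then $\bar\gamma\neq\bar\gamma'$, and we define the \textit{offset} of a row phase $a$ and a column phase $a'$ to be
\begin{equation}
\label{eq.offset}
a'+\mu a\quad\text{if }\bar\gamma<\bar\gamma',
\qquad\qquad
a+\mu a'\quad\text{if }\bar\gamma>\bar\gamma'.
\end{equation}
Here $\mu=1$ if $\epsilon_{ij}=-1$, and otherwise $\mu$ is a fixed quadratic nonresidue modulo $p$.
Thus $\chi(\mu)=-\epsilon_{ij}$.

Split the channels into $G$ groups of size $D$.
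Taking $U$ and $V$ from \eqref{eq.mub} with $m=D$, put
\[
\mathbf H:=I_G\otimes dU^\top,\qquad
\psi_\iota:=\one_G\otimes dVe_\iota,\qquad
\psi'_\iota:=\one_G\otimes dUVe_\iota\qquad(1\leq\iota\leq b_q).
\]
The $\psi_\iota$ are orthogonal sign vectors, as are the $\psi'_\iota$, and $\mathbf H\psi_\iota'=d\psi_\iota$.

\begin{lemma}[perturbed Paley matrix]
\label{lem.paley}
There is a $\{0,\pm1\}$ matrix $Y$ indexed by $(\Gamma\times\mathcal I)\times\F_p\times[K]$ whose nonzero entries are exactly those for which
\begin{itemize}
\item[(i)] $\ba=\bb$, the phases differ, and the channels lie in the same group; or
\item[(ii)] $\ba$ and $\bb$ are linked with index $m$, and the offset lies in $T_m$.
\end{itemize}
Furthermore, $Y$ differs by $O^*(1)$ from $\sqrt{pD}$ times a partial isometry with kernel $\one\otimes\mathcal K\otimes\one\otimes\operatorname{span}\{\psi'_\iota\}$ and cokernel $\one\otimes\mathcal K\otimes\one\otimes\operatorname{span}\{\psi_\iota\}$.
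\end{lemma}

\begin{proof}
Let $P$ project onto $\operatorname{span}\{\psi_\iota\}$, and put $Z=Z_0\otimes P+\mathcal T\otimes I\otimes(I-P)$.
This is a partial isometry with kernel and cokernel $\one\otimes\mathcal K\otimes\operatorname{span}\{\psi_\iota\}$.
Its $K\times K$ blocks vanish off the links and satisfy $Z_{\bb\ba}=\epsilon_{ij}Z_{\ba\bb}^\top$.

Consider a link of index $m$ with $\bar\gamma<\bar\gamma'$.
For each $t\in T_m$, let $C_t$ be a $G\times G$ array of independent, uniformly random cyclic shift matrices of order $D$.
Give its nonzero entries independent random signs.
The sign in position $(\nu,\nu')$ has mean $D\sqrt p\,Z_{\ba\bb}(\nu,\nu')/|T_m'|$ if $t\in T_m'$, and mean zero otherwise.
These means lie in $[-\frac12,\frac12]$, since $D\leq144M^{12}$.
By Lemma~\ref{lem.holes}(b) and Hoeffding's inequality, we may fix an outcome with
\[
\sum_tC_t=\sqrt p\,Z_{\ba\bb}+O^*(n^{1/4}),
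\qquad
\sum_tC_te(\xi t/p)=O^*(n^{1/4})\quad(\xi\not\equiv0),
\]
and in which each position takes each of the values $\pm1$ for at least $\sqrt n$ values of $t$.
Flipping $O^*(n^{1/4})$ signs in each position improves the first error to $O^*(1)$ and preserves the second estimate.

Let $\eta_t$ be the permutation matrix with ones where $a'+\mu a=t$.
Put $E_{\ba\bb}=\sum_t\eta_t\otimes C_t$ and $E_{\bb\ba}=\epsilon_{ij}E_{\ba\bb}^\top$, and let the other blocks of $E$ be zero.
Let $Q$ act on the phase coordinate.
We have
\[
(Q^\top\eta_t)_{aa'}=\chi(\mu)\chi(a'+\mu a-t)=-\epsilon_{ij}(\eta_tQ)_{aa'}.
\]
Since $(E^\top)_{\ba\bb}=\epsilon_{ij}E_{\ba\bb}$, it follows that $Q^\top E+E^\top Q=0$.

The matrix $X=Q+E$ preserves the space of vectors that are constant in the phase, as well as its orthogonal complement.
On the former, $X=\sqrt p\,Z+O^*(1)$.
On the latter,
\[
X^\top X=pI+E^\top E=pI+O^*(\sqrt n),
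\]
so there $X$ is within $O^*(1)$ of $\sqrt p$ times an orthogonal matrix.
Finally, take $Y=X\mathbf H$, with $\mathbf H$ acting on the channels.
Each $C_t\mathbf H$ and each $C_t^\top\mathbf H$ is a sign matrix, so $Y$ has the stated support.
\end{proof}

\subsection{Assembly}

\begin{proof}[Proof of Theorem~\ref{thm.primes}]
We make the matrix $Y$ of each type into a component.
The row $(\gamma,i,a,\nu)$ is labeled by the sheet $\gamma+(0,i,0)$, the site of $i$ with phase $a$, and the channel $\nu$.
The column $(\gamma,i,a,\nu)$ is labeled in the same way, but with the sheet $\gamma+(0,0,i)$.
These shifts do not change $\bar\gamma$.

Fix a row sheet and a column sheet, and let $\delta\in\Gamma$ be their sum.
Entries of kind (i) from thread $i$ occur in this pair of sheets exactly when $\delta=(0,i,i)$.
Entries of kind (ii) from threads $(i,j)$ occur exactly when $\delta$ equals $(1,i,j)$ on some class of their type.
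There are three mutually exclusive cases, and in each we add further components.

\textit{Case 0: neither kind occurs.}
Apply Lemma~\ref{lem.cut} with $u=0$.

\textit{Case 1: $\delta=(0,i,i)$.}
Apply Lemma~\ref{lem.cut} with $R=R'=i\times[K]$ and $u=G$.
The channel groups divide $R\times R'$ into $G^2$ squares of side $pD$.
The matrix $Y$ covers the $G$ diagonal squares, apart from $D$ pairs in each row and column.
Cover each other square by a Hadamard matrix of order $pD$, namely, a circulant of width $d$ on all of $\Z_{pd}$ from Lemma~\ref{lem.golay}(d).
Counting the rows and columns of $Y$ from thread $i$, each label in $R$ gains $G$ rows, and each label in $R'$ gains $G$ columns.
Every row and column of $Y$ is counted in this way for exactly one pair of sheets.

\textit{Case 2: kind (ii) occurs.}
Only one type is involved, since classes of different types intersect.
For each index $m$, at most one pair of threads $(i_m,j_m)$ occurs with that index.
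By Lemma~\ref{lem.threads}(a), there is a set $S$ of sites that has exactly $r+2$ sites of each phase, and that contains every $i_m$ and any special threads of this type.
Choose $S'$ in the same way for the $j_m$.
Give each pair in $S\times S'$ the offset \eqref{eq.offset}, using $\mu=1$ exactly when the two sites lie in different special threads.
This agrees with the offsets used by $Y$.

Split $\Omega_1,\ldots,\Omega_G$ into $r$ batches of equal size.
For each $m\in[r]$, partition $S$ into $r+2$ \textit{transversals}, each having one site of every phase, so that $i_m$ (if defined) and the special threads are among them.
Do the same for $S'$ and $j_m$.
On a product of two transversals, $\mu$ is constant, so after rescaling the phases, the offset is the difference of the two phases.
On each product of transversals from the $m$th partitions, place the circulants of Lemma~\ref{lem.holes}(a) for the sets in the $m$th batch, with $T_m$ adjoined to one of these sets.
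The one exception is $i_m\times j_m$, where we do not adjoin $T_m$, because $Y$ already covers those offsets.

Now each pair in $(S\times[K])\times(S'\times[K])$ is covered exactly once, and each label involved gains $(r+2)G$ rows or columns.
Cover the rest of this pair of sheets by Lemma~\ref{lem.cut} with $u=(r+2)G$.

\smallskip
In all cases, a pair of sheets accounts for $cG$ rows with each of its row labels and $cG$ columns with each of its column labels.
So each label occurs on $LcG=N$ rows and $N$ columns, and we may weave.
The resulting matrix $A_0$ has order $NLv=n-b$, with $O^*(1)$ zeros in each row and column.
By \eqref{eq.weave} and Lemma~\ref{lem.paley}, $A_0=A_1+O^*(1)$, where the nonzero squared singular values of $A_1$ are
\[
N^2\big(xD+O^*(\Delta)\big)=n+O^*(\Delta).
\]
The kernel and cokernel of $A_1$ come from the matrices $Y$, and by Lemma~\ref{lem.threads}(b), they have dimension $\sum_qb_qq^2=b$.

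We still have the freedom to choose the Hadamard matrices in the weaving.
Consider a label whose site satisfies Lemma~\ref{lem.threads}(d) for both values of $q$.
Use the tensor product of the two Hadamard matrices given there with a Sylvester matrix of order $LG$.
Let $h$ and $h'$ be columns of the first two factors, and let $g_1$ and $g_2$ be distinct columns of the third.
Assign $h_i\otimes h'\otimes g_1$ to the row or column of $Y$ from a thread $i$ that belongs to $q_1$, and assign $h\otimes h_i\otimes g_2$ if $i$ belongs to $q_2$.
Make all other assignments arbitrarily.

For each $q$, each $y\in\F_q^2$, and each $\iota\leq b_q$, define a vector on the columns of the components.
It equals $\rho_i(y)\psi'_\iota(\nu)$ at each column $(\gamma,i,a,\nu)$ of each matrix $Y$ belonging to $q$, and it vanishes elsewhere.
Apply $\mathcal H'$ to these $b$ vectors, and let $B_1$ have the results as its rows.
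These rows lie in $\ker A_1$.
By Lemma~\ref{lem.threads}(b), $B_1B_1^\top$ is block diagonal with blocks $NLKc\sum p\,\Pi$, where the sum runs over the types belonging to $q$.
Its eigenvalues therefore have the form $wp=n+O^*(\Delta)$, and in particular, the rows of $B_1$ span $\ker A_1$.
By Lemma~\ref{lem.threads}(d), the entries of $B_1$ are $\pm1$ outside of $O^*(1)$ columns, where they are $O^*(1)$.
Define $B_2$ in the same way for the cokernel, using $\psi_\iota$ and $\mathcal H$.

The $n\times n$ matrix $\left[\begin{smallmatrix}0&B_1\\B_2^\top&A_1\end{smallmatrix}\right]$ has Gram matrix $B_2B_2^\top\oplus(B_1^\top B_1+A_1^\top A_1)$, all of whose eigenvalues are $n+O^*(\Delta)$.
Replace $A_1$ by $A_0$, and then replace every entry other than $\pm1$ by $1$.
The second step changes $O^*(1)$ entries in each row and column, each by $O^*(1)$, so both steps move the singular values by $O^*(1)$.
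We obtain a sign matrix whose singular values are all $\sqrt n\,(1+O^*(\Delta/n))$, as required.
\end{proof}

\section{Lower bound}
\label{sec.lower}

The matching lower bound is elementary.
It applies a trace inequality to the congruences that are familiar from the maximal determinant problem~\cite{Eh}.

\begin{theorem}
\label{thm.lower}
We have $\kappa(n)\geq1+(\sqrt3-o(1))/\sqrt n$ for odd $n$, and $\kappa(n)\geq1+(\sqrt2-o(1))/\sqrt n$ for $n\equiv2\bmod4$.
\end{theorem}

\begin{proof}
Given an invertible sign matrix $A$, put $S=A^\top A-nI$, and let $-a$ and $a'$ be its extreme eigenvalues.
Since $\operatorname{tr}S=0$, we have $a,a'\geq0$.
Summing $(\lambda+a)(a'-\lambda)\geq0$ over the eigenvalues gives $\operatorname{tr}S^2\leq naa'\leq n(a+a')^2/4$, and so
\[
\kappa(A)^2=\frac{n+a'}{n-a}\geq1+\frac{a+a'}n\geq1+\frac{2\sqrt{\operatorname{tr}S^2}}{n^{3/2}}.
\]
We may assume that $a+a'\leq4\sqrt n$, as otherwise we are done.

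If two columns have the same parity in their number of $-1$'s, then their inner product is congruent to $n$ modulo $4$.
For $n\equiv2\bmod4$, at least $n^2/2-n$ ordered pairs of distinct columns have this property, so $\operatorname{tr}S^2\geq2n^2-4n$.
For odd $n$, negate columns to make all the parities agree, and write $n\equiv\epsilon\bmod4$ with $\epsilon=\pm1$.
Each off-diagonal entry $s$ of $S$ then satisfies $(\epsilon s-1)(\epsilon s+3)\geq0$, and hence
\[
\operatorname{tr}S^2\geq3n(n-1)-2|\one^\top S\one|\geq3n^2-O(n^{3/2}).
\qedhere
\]
\end{proof}

\section{Discussion}
\label{sec.discussion}

The exponent sought in~\cite{AJM} was known to lie in $[1/4,1]$.
Theorems~\ref{thm.main} and~\ref{thm.lower} place it in $[19/40,1/2]$, and they identify it as $1/2$ under the Riemann hypothesis.
We have not proved the value $1/2$ unconditionally for every order.

By Theorem~\ref{thm.primes}, the remaining gap is a matter of primes: the bound $\pi(y+y^\theta)-\pi(y)\gg y^\theta/\log y$ for some $\theta\in[1/2,2/3)$ yields every exponent below $1-\theta$.
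For example, the value $\theta=0.52$ in Li's preprint~\cite{Li} would replace $19/40$ by $12/25$.
Pintz~\cite{Pi} reports that a proof of the Riemann hypothesis was recently announced.
We have not examined that proof, so we keep the hypothesis in Theorem~\ref{thm.main}(c).
Only the zeta function is involved, and no other $L$-function.
It would still be interesting to avoid primes altogether.

\begin{problem}
Is there a proof of $\kappa(n)\leq1+n^{-1/2+o(1)}$ that does not use primes in short intervals?
\end{problem}

Our construction also loses a factor of $n^{o(1)}$, which symmetric conference matrices avoid in the orders where they exist~\cite{AJM}.

\begin{problem}
Does $\kappa(n)=1+O(n^{-1/2})$ hold for all $n$? If so, are the constants in Theorem~\ref{thm.lower} sharp?
\end{problem}

\end{document}
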